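\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\twist}{\mathfrak{I}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\s}{\underline{s}}

\begin{document}

\title[Shelling intervals of twisted involutions]{Shellability of Bruhat intervals of twisted involutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The open intervals in the Bruhat order on twisted involutions in a Coxeter group are known to be PL spheres. We prove that these spheres are shellable for all finite Weyl groups and all twists, and more generally for all finite Coxeter groups without a factor of type $H_4$. We also prove shellability for the involutions in the affine symmetric groups and for two further families of Coxeter systems.

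These results come from a theorem about arbitrary Coxeter groups: after passing to a reflection subgroup, a minimal non-shellable interval would have to run from the negative of a reflection to a reflection.
\end{abstract}

\maketitle

\section{Introduction}
Let $(W,S)$ be a Coxeter system of finite rank, and let $\theta$ be an automorphism of $W$ with $\theta^2=\id$ and $\theta(S)=S$. The Bruhat order on $W$ induces a graded poset $\Br(\twist(\theta))$ on the set
\[
\twist(\theta)=\{w\in W\mid \theta(w)=w^{-1}\}
\]
of twisted involutions. Richardson and Springer \cite{RS} introduced this poset in their work on orbit closures in symmetric varieties.

For $\theta=\id$, Incitti \cite{incittiB,incittiA,incittiD} constructed EL-labellings in types $A$, $B$ and $D$, and he conjectured that the intervals are EL-shellable in every Coxeter group. For arbitrary $W$ and $\theta$, Hultman proved that the intervals are Gorenstein$^*$ over $\mathbb{Z}/2\mathbb{Z}$ \cite{hultman1} and then that the open intervals are PL spheres \cite{hultman2}, leaving their shellability open. Abdallah, Hansson and Hultman \cite{AHH} later showed that the open intervals in a larger class of posets are PL balls or spheres. EL-labellings have also been found for some posets of involutions in the symmetric group with prescribed numbers of fixed points \cite{CCT,hansson}.

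A shellable sphere is PL, but the converse fails \cite{lickorish}. Our first result therefore strengthens the theorem of \cite{hultman2} wherever it applies. We write $\ell$ for the length function and $m(s,t)$ for the order of $st$.

\begin{theorem}\label{th:main}
Every open interval in $\Br(\twist(\theta))$ is a shellable sphere in each of the following cases:
\begin{enumerate}
\item[(i)] $W$ is finite and has no factor of type $H_4$, and $\theta$ is arbitrary.
\item[(ii)] $W$ is of affine type $\widetilde{A}$, and $\theta=\id$.
\item[(iii)] $m(s,t)$ is odd or infinite for all $s,t\in S$, and $\theta=\id$.
\item[(iv)] $m(s,\theta(s))$ is even or infinite for all $s\in S$.
\end{enumerate}
Moreover, for arbitrary $W$ and $\theta$, an interval is shellable provided that $\ell$ increases by at most $2$ along each of its cover relations.
\end{theorem}

We know of no earlier proof of shellability in types $E_6$, $E_7$, $E_8$, $F_4$, $H_3$ or $\widetilde{A}_k$, $k\geq 2$. Case (iv) contains the shellability of ordinary Bruhat intervals, due to Bj\"orner and Wachs \cite{BW}: let $\theta$ exchange the factors of $W\times W$.

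Call an interval {\em critical} if it is not shellable although all its proper subintervals are. Every non-shellable interval contains a critical one. We deduce Theorem \ref{th:main} from the following statement, which has no hypothesis on $W$ or $\theta$. By a {\em linear reflection} we mean a linear involution whose $(-1)$-eigenspace is a line.

\begin{theorem}\label{th:critical}
Suppose $[y,z]\subseteq\Br(\twist(\theta))$ is critical of length $n$. Then there are an irreducible reflection subgroup $W'\subseteq W$ of rank $d\geq 3$, a diagram automorphism $\theta'$ of $W'$ with $\theta'^2=\id$, and an interval $[y',z']\subseteq\Br(\twist(\theta'))$ isomorphic to $[y,z]$, such that $-\theta'\circ y'$ and $\theta'\circ z'$ are linear reflections of the geometric representation of $W'$. Furthermore,
\[
\ell(z)-\ell(y)=2n+d-2.
\]
\end{theorem}

The proof adapts the line shellings of Bruggesser and Mani \cite{BM}, with Dyer's reflection orders \cite{dyer3} supplying the convexity. A linear functional fixed by $\theta\circ y$ assigns a slope to every atom of $[y,z]$, and we add the atoms in order of increasing slope. There are usually too few such functionals to separate the atoms. The main step is to shell a whole class of atoms with the same slope at once, in a non-lexicographic order. This works unless all atoms have the same slope for every functional. The dual construction works unless the same is true of the coatoms.

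We do not settle Incitti's conjecture. Our shellings do not come from EL-labellings, so his results remain stronger in the cases they cover. Nor do we prove shellability in all Coxeter groups: the intervals described in Theorem \ref{th:critical} remain undecided in general, and in particular in type $H_4$.

Section \ref{se:prel} collects the background. Slopes are introduced in Section \ref{se:slopes} and used to build shellings in Section \ref{se:shelling}. Theorem \ref{th:critical} is proved in Section \ref{se:critical}, and Theorem \ref{th:main} in Section \ref{se:applications}.

\section{Preliminaries}\label{se:prel}

\subsection{Posets and shellings}
Let $[y,z]$ be an interval of length $n\geq 1$ in a graded poset. The order complex $\Delta(y,z)$ of the open interval $(y,z)$ is pure of dimension $n-2$, and we identify its facets with the maximal chains of $[y,z]$. We call $[y,z]$ {\em shellable} if $\Delta(y,z)$ is. Intervals of length at most $1$ count as shellable. Cover relations are written $\lessdot$.

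Two facets of a pure simplicial complex are {\em adjacent} if they differ in exactly one vertex. The usual definition of a shelling can be phrased as follows. A linear order on the facets is a shelling iff it has this property:
\begin{itemize}
\item[(S)] If a facet $C$ contains a face $G$, and no earlier facet adjacent to $C$ contains $G$, then $C$ is the first facet that contains $G$.
\end{itemize}
Triangulated spheres of dimension at most $2$ are shellable. A shelling of a $2$-sphere can be chosen to begin with the triangles of any prescribed subcomplex which is a disc; see \cite{DK}.

\subsection{Roots and reflection orders}
Our general reference for Coxeter groups is \cite{BB}. Let $V$ be the geometric representation of $W$, with basis of simple roots $\{\alpha_s\mid s\in S\}$, root system $\Phi$ and positive roots $\Phi^+$. Let $\hgt\in V^*$ take the value $1$ on every simple root. For $\alpha\in\Phi^+$ with reflection $s_\alpha$, we have $w<ws_\alpha$ iff $w\alpha\in\Phi^+$.

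Intervals in the Bruhat order on $W$ are written $[u,v]_W$. An {\em edge} is a cover relation $x\lessdot xs_\alpha$ in that order, and $\alpha\in\Phi^+$ is its {\em root}. An edge of $[u,v]_W$ is {\em initial} if it contains $u$ and {\em terminal} if it contains $v$.

A {\em reflection order} is a linear order $\prec$ on $\Phi^+$ in which every root that is a positive combination of two others lies between them. For example, given $\xi\in V^*$, we may order the positive roots by $\xi(\alpha)/\hgt(\alpha)$ and break ties lexicographically by the coordinates of $\alpha/\hgt(\alpha)$.

\begin{theorem}[Dyer]\label{th:dyer}
Let $u<v$ in $W$, and fix a reflection order.
\begin{enumerate}
\item[(i)] Exactly one maximal chain of $[u,v]_W$ has increasing roots when read from $u$ to $v$, and its first root is the smallest root of an initial edge. The same holds for chains read from $v$ to $u$ and terminal edges.
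\item[(ii)] If $[u,v]_W$ has length $2$, the roots of its four edges lie in a plane.
\end{enumerate}
\end{theorem}
Part (i) is in \cite[Section 4]{dyer3}, and part (ii) follows from \cite[Lemma 3.1]{dyer2}.

The {\em Bruhat graph} of $W$ has an arc $x\to xs_\alpha$ whenever $x<xs_\alpha$.

\begin{theorem}[Dyer \cite{dyer1,dyer2}]\label{th:subgroup}
Let $W'\subseteq W$ be generated by finitely many reflections. Then $W'$ is a Coxeter group of finite rank, whose simple reflections are the reflections in $W'$ that make exactly one positive root of $W'$ negative. Every coset $xW'$ has a unique shortest element $x_0$. The map $u\mapsto x_0u$ is an isomorphism from the Bruhat graph of $W'$ to the subgraph of the Bruhat graph of $W$ induced by $xW'$.
\end{theorem}

\subsection{Twisted involutions}
The map $x\mapsto x^*=\theta(x^{-1})$ is an automorphism of the Bruhat order on $W$ with fixed point set $\twist(\theta)$. Intervals without a subscript are taken in $\Br(\twist(\theta))$.

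We need the following facts from \cite[Sections 3 and 4]{hultman2}. The poset $\Br(\twist(\theta))$ is graded, with rank function $\rho$, say, and its open intervals are PL spheres. In particular, every interval of length $2$ has two middle elements. For $x\in\twist(\theta)$ and $s\in S$, put $x\s=xs$ if $\theta(s)xs=x$, and $x\s=\theta(s)xs$ otherwise. If $xs>x$, then $x\s$ covers $x$, and $\ell(x\s)-\ell(x)$ is $1$ in the first case and $2$ in the second. Every twisted involution is reached from the identity $e$ by a sequence of such covers.

Let $\theta$ act on $V$ by $\alpha_s\mapsto\alpha_{\theta(s)}$, and define $\sigma_x=\theta\circ x\in GL(V)$ for $x\in W$. Then $\sigma_{x^*}=\sigma_x^{-1}$, so $\sigma_x^2=1$ iff $x\in\twist(\theta)$. Since $(\sigma_xs_\alpha)^{-1}=\sigma_x^{-1}s_{\sigma_x\alpha}$, we have:
\begin{equation}\label{eq:mirror}
\text{if $x\lessdot x'$ is an edge with root $\alpha$, then $x^*\lessdot x'^*$ has root $\sigma_x\alpha=-\sigma_{x'}\alpha$.}
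\end{equation}

For $x\in\twist(\theta)$, let $V_x^-$ be the $(-1)$-eigenspace of $\sigma_x$. Suppose $xs>x$. If $x\s=xs$, then $s$ commutes with $\sigma_x$, so $\sigma_x\alpha_s=\alpha_s$ and $V^-_{x\s}=V_x^-\oplus\R\alpha_s$. Otherwise $\sigma_{x\s}=s\sigma_xs$. Induction gives the familiar rank formula
\begin{equation}\label{eq:rank}
2\rho(x)=\ell(x)+\dim V_x^--\dim V_e^-.
\end{equation}

\section{Signs and slopes}\label{se:slopes}
Fix $\xi\in V^*$. An edge with root $\alpha$ is {\em negative}, {\em neutral} or {\em positive} according to the sign of $\xi(\alpha)$. An interval $[u,v]_W$ is {\em neutral} if all its edges are. Let $\Sigma(u,v)\subseteq\{-,+\}$ be the set of nonzero signs that occur among the initial edges of $[u,v]_W$.

The following lemma expresses the convexity of Bruhat intervals. It is closely related to the theorem that faces of Bruhat interval polytopes are again such polytopes \cite{TW,CDM}, and concatenation of increasing chains is used in a similar way in \cite{CDM}.

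\begin{lemma}\label{le:convex}
Let $u\leq v$ in $W$.
\begin{enumerate}
\item[(i)] If $u\lessdot u'$ is a neutral edge and $u'\leq v$, then $\Sigma(u',v)=\Sigma(u,v)$.
\item[(ii)] The interval $[u,v]_W$ is neutral iff $\Sigma(u,v)=\emptyset$ iff some maximal chain consists of neutral edges.
\item[(iii)] If $-\notin\Sigma(u,v)$, there is a greatest $x\in[u,v]_W$ such that $[u,x]_W$ is neutral.
\end{enumerate}
\begin{proof}
Choose a reflection order $\prec$ in which the roots with $\xi<0$ come first and those with $\xi>0$ come last.

We prove (i) by induction on $\ell(v)-\ell(u)$. Since $\xi$ may be replaced by $-\xi$, it suffices to consider the sign $-$. Let $\alpha$ be the root of $u\lessdot u'$.

Suppose $u'\lessdot x$ is a negative edge with root $\beta$ and $x\leq v$. Then $\beta\prec\alpha$. Hence the other maximal chain of $[u,x]_W$ is the increasing one, and its first root $\alpha'$ satisfies $\alpha'\prec\alpha$. Thus $\xi(\alpha')\leq 0$. Equality is impossible, since $\beta$ lies in the span of $\alpha$ and $\alpha'$. So $-\in\Sigma(u,v)$.

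Conversely, suppose $-\in\Sigma(u,v)$ but $-\notin\Sigma(u',v)$. Among the neutral initial edges with this property, choose $u\lessdot u'$ so that $\alpha$ is smallest. Clearly $u'\neq v$. Let $u'\lessdot x$, with root $\beta$, be the first edge of the increasing chain of $[u',v]_W$. If $\alpha\prec\beta$, then $u\lessdot u'$ begins the increasing chain of $[u,v]_W$. This is impossible, since that chain begins with a negative edge. Hence $\beta\prec\alpha$. As $\xi(\beta)\geq 0$, we get $\xi(\beta)=0$, so all four edges of $[u,x]_W$ are neutral. The other chain $u\lessdot u''\lessdot x$ begins with a root smaller than $\alpha$. By induction, $\Sigma(u'',v)=\Sigma(x,v)=\Sigma(u',v)$, which contradicts the choice of $u'$.

For (ii), if some maximal chain is neutral, then (i) gives $\Sigma(u,v)=\Sigma(v,v)=\emptyset$. If $\Sigma(u,v)=\emptyset$, then all initial edges are neutral, and (i) and induction show that all edges are.

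For (iii), let $x$ be maximal with $[u,x]_W$ neutral. By (i), (ii) and maximality, all initial edges of $[x,v]_W$ are positive. Hence so are all edges of its increasing chain. Preceding this chain by the increasing chain of $[u,x]_W$ gives the increasing chain of $[u,v]_W$. Thus $x$ is the endpoint of the neutral part of the latter chain, and so it is unique.
\end{proof}
\end{lemma}

We now take the involution $*$ into account. For $x\in W$, put
\[
E_x=\{\xi\in V^*\mid \xi\circ\sigma_x=\xi\}.
\]
For $y\in\twist(\theta)$, the functional $\mu_y=\hgt+\hgt\circ\sigma_y$ belongs to $E_y$. It is positive on the root $\alpha$ of every edge going up from $y$, because $\alpha$ and $\sigma_y\alpha$ are both positive roots. We call $\xi(\alpha)/\mu_y(\alpha)$ the {\em slope} of such an edge.

\begin{lemma}\label{le:slope}
Let $y<z$ in $\twist(\theta)$, and let $\xi\in E_y$.
\begin{enumerate}
\item[(i)] If $x\in W$ and $[y,x]_W$ is neutral, then $\xi\in E_x$ and $[y,x^*]_W$ is neutral.
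\item[(ii)] If $-\notin\Sigma(y,z)$, the greatest $x\in[y,z]_W$ with $[y,x]_W$ neutral lies in $\twist(\theta)$.
\item[(iii)] Let $t$ be the smallest or the largest slope of an initial edge of $[y,z]_W$. Then $[y,z]$ has an atom $c$ such that all initial edges of $[y,c]_W$ have slope $t$.
\end{enumerate}
\begin{proof}
If $\xi\in E_u$ and $\xi(\alpha)=0$, then $\xi\circ\sigma_us_\alpha=\xi\circ s_\alpha=\xi$ and $\xi(\sigma_u\alpha)=0$. Apply this along a maximal chain of $[y,x]_W$. It shows that $\xi\in E_x$ and, by \eqref{eq:mirror}, that the image of the chain under $*$ is neutral. Lemma \ref{le:convex}(ii) gives (i).

In (ii), part (i) yields $x^*\leq x$, whence $x^*=x$.

For (iii), we may assume that $t$ is the smallest slope. With respect to $\xi-t\mu_y\in E_y$, no initial edge of $[y,z]_W$ is negative and at least one is neutral. By (ii), there is $x\in\twist(\theta)$ with $y<x\leq z$ such that $[y,x]_W$ is neutral for this functional. Any atom of $[y,x]$ will do.
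\end{proof}
\end{lemma}

Taking $z$ to cover $y$ in Lemma \ref{le:slope}(iii) justifies the next definition.

\begin{definition}
Let $y\lessdot c$ in $\Br(\twist(\theta))$ and $\xi\in E_y$. The {\em slope} of $c$ over $y$ is the common slope of the initial edges of $[y,c]_W$. An atom is {\em negative}, {\em neutral} or {\em positive} according to the sign of its slope. More generally, $x\in[y,z]$ is {\em neutral} if $[y,x]_W$ is.
\end{definition}

The two lemmas immediately give the following proposition, which is what we use in the next section.

\begin{proposition}\label{pr:signs}
Let $y<z$ in $\twist(\theta)$, and let $\xi\in E_y$.
\begin{enumerate}
\item[(i)] The neutral elements form an order ideal in $[y,z]$. If $x$ is neutral, then $\xi\in E_x$, and $\Sigma(x,w)=\Sigma(y,w)$ for all $w\in[x,z]$. An element covering $x$ is then neutral iff its slope over $x$ is zero.
\item[(ii)] The set $\Sigma(y,z)$ consists of the nonzero signs of the atoms of $[y,z]$.
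\item[(iii)] If $-\notin\Sigma(y,z)$, then $[y,z]$ has a greatest neutral element.
\end{enumerate}
\end{proposition}

\begin{remark}\label{re:dual}
Everything in this section has a dual version with the same proof. Reverse the order, and replace initial edges and atoms by terminal edges and coatoms. Replace $E_x$ by $\{\xi\in V^*\mid\xi\circ\sigma_x=-\xi\}$, and $\mu_y$ by $\hgt-\hgt\circ\sigma_z$, where $z$ is the top element. One then uses the second half of Theorem \ref{th:dyer}(i) and the second expression for the root in \eqref{eq:mirror}.
\end{remark}

\section{Shelling by slopes}\label{se:shelling}
Let $\xi\in E_y$. The {\em slope} of a maximal chain of $[y,z]$ is the slope of its atom. A shelling of $[y,z]$ is {\em adapted to $\xi$} if the slopes of the chains weakly increase.

\begin{theorem}\label{th:sweep}
Suppose that all proper subintervals of $[y,z]\subseteq\Br(\twist(\theta))$ are shellable. Let $\xi\in E_y$, and suppose that the atoms of $[y,z]$ do not all have the same slope. Then $[y,z]$ has a shelling adapted to $\xi$.
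\begin{proof}
We use induction on the length $n$ of $[y,z]$. For $x\in(y,z)$ and $\eta\in E_x$, the interval $[x,z]$ has a shelling adapted to $\eta$. Indeed, any shelling is adapted if all atoms have the same slope, and otherwise the induction hypothesis applies. Fix such a shelling for every pair $(x,\eta)$, and fix a shelling of $[y,x]$ for every $x\in(y,z)$.

\smallskip
\noindent{\em The order.} Let $C$ be a maximal chain $y=x_0\lessdot x_1\lessdot\dots\lessdot x_n=z$ of slope $t$. Put $\eta=\xi-t\mu_y$, and take all signs with respect to $\eta$. Then $x_1$ is neutral. The element $z$ is not, since some atom has slope different from $t$. The last neutral element $x=x_k$ of $C$ therefore satisfies $1\leq k<n$. We call it the {\em exit} of $C$. The atom $x_{k+1}$ of $[x,z]$ is negative or positive, and this is the {\em sign} of $C$. Write $C_<$ and $C_>$ for the parts of $C$ in $[y,x]$ and $[x,z]$.

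Order the maximal chains by the following rules, applied in turn:
\begin{enumerate}
\item Smaller slopes come first.
\item Negative chains precede positive chains.
\item Negative chains are ordered by increasing rank of the exit, and positive chains by decreasing rank of the exit. Distinct exits of the same rank are ordered in any fixed way.
\item Chains with the same slope, sign and exit $x$ are ordered lexicographically by $(C_<,C_>)$, using the fixed shelling of $[y,x]$ and the fixed shelling of $[x,z]$ adapted to $\eta$.
\end{enumerate}
We verify (S). Let $C$ be as above, and let $G\subseteq C$ be a face which lies in no earlier facet adjacent to $C$.

\smallskip
\noindent{\em The two parts of $C$.} Since $x$ is neutral, replacing $C_<$ by another maximal chain of $[y,x]$ changes neither the slope, the sign nor the exit. So replacing it by an earlier one gives a chain earlier than $C$.

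Replacing $C_>$ by an earlier maximal chain of $[x,z]$ also gives a chain earlier than $C$. If $C$ is negative, this holds because the new chain has the same sign and exit. If $C$ is positive, the new chain is either negative, or positive with a higher exit, or positive with the same exit. It is earlier in each case.

We may thus apply (S) in $[y,x]$ and in $[x,z]$. It shows that $C_<$ is the first maximal chain of $[y,x]$ containing $G\cap(y,x)$, and that $C_>$ is the first maximal chain of $[x,z]$ containing $G\cap(x,z)$. In particular, $C$ is first among the chains that contain $G$ and have the same slope, sign and exit as $C$. It remains to show that every other chain containing $G$ comes later.

\smallskip
\noindent{\em Case 1: $C$ is negative.} Let $x'\neq x$ be the other middle element of $[x_{k-1},x_{k+1}]$. By Proposition \ref{pr:signs}(i),
\[
\Sigma(x_{k-1},x_{k+1})=\Sigma(x,x_{k+1})=\{-\}.
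\]
As $x$ is neutral, $x'$ must be negative over $x_{k-1}$. Replace $x$ by $x'$ in $C$. If $k=1$, the new chain has slope less than $t$. If $k>1$, it has slope $t$, negative sign and exit $x_{k-1}$. In both cases it is adjacent to $C$ and earlier, so $x\in G$.

Consequently, every chain containing $G$ has slope $t$ and an exit which is at least $x$. If it is positive, or if its exit is above $x$, it comes after $C$.

\smallskip
\noindent{\em Case 2: $C$ is positive.} Let $w$ be the smallest element of $G\cup\{z\}$ which is strictly above $x$. Every atom of $[x,w]$ lies in some maximal chain of $[x,z]$ containing $G\cap(x,z)$. The first such chain is $C_>$, its atom is positive, and the shelling of $[x,z]$ is adapted to $\eta$. Hence all atoms of $[x,w]$ are positive.

It follows that $\Sigma(y,w)=\Sigma(x,w)=\{+\}$ and that $x$ is a maximal neutral element of $[y,w]$. By Proposition \ref{pr:signs}(iii), it is the greatest one.

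Let $C'$ be a chain containing $G$. It passes through $w$, so its slope is at least $t$. Suppose the slope equals $t$. Since $w$ is not neutral, the exit $x'$ of $C'$ lies below $w$. Hence $x'\leq x$. Moreover, $C'$ is positive, because $\Sigma(x',w)=\{+\}$. If $x'<x$, then $C'$ comes after $C$. This completes the verification of (S).
\end{proof}
\end{theorem}

By Remark \ref{re:dual}, Theorem \ref{th:sweep} also holds with coatoms in place of atoms, for functionals $\xi$ satisfying $\xi\circ\sigma_z=-\xi$.

\section{Critical intervals}\label{se:critical}
For $y<z$ in $\twist(\theta)$, let $Y\subseteq V$ be the span of the roots of all edges of $[y,z]_W$. By Lemma \ref{le:convex}(ii), a functional that vanishes on the roots of the initial edges vanishes on $Y$. So these roots span $Y$. Dually, so do the roots of the terminal edges. By \eqref{eq:mirror}, the former are permuted by $\sigma_y$ and the latter by $-\sigma_z$. Thus $\sigma_y$ and $\sigma_z$ both preserve $Y$.

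\begin{proposition}\label{pr:tied}
If $[y,z]$ is critical, then $-\sigma_y$ and $\sigma_z$ restrict to linear reflections of $Y$.
\begin{proof}
Let $Y^+$ be the fixed space of $\sigma_y$ in $Y$. It is nonzero, since it contains $\alpha+\sigma_y\alpha$ for the root $\alpha$ of any initial edge. Every linear functional on $Y^+$ extends to an element of $E_y$.

Suppose $\dim Y^+\geq 2$. Then some $\xi\in E_y$ is not a multiple of $\mu_y$ on $Y$. The initial edges of $[y,z]_W$ therefore do not all have the same slope. By Lemma \ref{le:slope}(iii), neither do the atoms of $[y,z]$. Theorem \ref{th:sweep} now shows that $[y,z]$ is shellable, a contradiction. Hence $\dim Y^+=1$. The assertion about $\sigma_z$ is dual.
\end{proof}
\end{proposition}

Next, we reduce to the case $Y=V$. The corresponding reduction for ordinary Bruhat intervals is due to Dyer \cite{dyer2}; we only need to check that it respects $*$.

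\begin{lemma}\label{le:reduce}
Let $y<z$ in $\twist(\theta)$, and let $W'$ be generated by the reflections in the roots of the edges of $[y,z]_W$. Then $W'$ has a diagram automorphism $\theta'$ with $\theta'^2=\id$, and there are $y',z'\in\twist(\theta')$ such that
\[
[y,z]_W\cong[y',z']_{W'}\quad\text{and}\quad[y,z]\cong[y',z'].
\]
The roots of the edges of $[y',z']_{W'}$ span the geometric representation of $W'$.
\begin{proof}
We have $[y,z]_W\subseteq yW'$. Let $y_0$ be the shortest element of this coset, and write $y=y_0y'$ and $z=y_0z'$. By Theorem \ref{th:subgroup}, the map $u\mapsto y_0u$ is order-preserving on $W'$, and its inverse takes each edge of $[y,z]_W$ to an arc of the Bruhat graph of $W'$. So it restricts to an isomorphism $[y',z']_{W'}\to[y,z]_W$, which preserves the reflections attached to the edges.

These reflections generate $W'$. Therefore $W'$ acts trivially on the quotient of its geometric representation by the span of the corresponding roots. This span must then contain every simple root.

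By \eqref{eq:mirror}, every edge of $[y,z]_W$ has a root of the form $\sigma_x\alpha$, where $x\in yW'$ and $\alpha$ is a root of $W'$. Hence $W'\subseteq\sigma_yW'\sigma_y^{-1}$, and equality holds since $\sigma_y^2=1$. The set $\sigma_yW'$ is thus closed under inversion, which means that $*$ preserves $yW'$. It follows that $y_0^*=y_0$.

So $\sigma_{y_0}$ squares to the identity and normalizes $W'$. By Theorem \ref{th:subgroup}, it preserves the set of positive roots of $W'$. Conjugation by $\sigma_{y_0}$ is therefore a diagram automorphism $\theta'$ of $W'$ with $\theta'^2=\id$. For $u\in W'$, the identity $(\sigma_{y_0}u)^{-1}=\sigma_{y_0}\theta'(u^{-1})$ gives $(y_0u)^*=y_0\theta'(u^{-1})$. Hence our isomorphism matches the twisted involutions on the two sides.
\end{proof}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{th:critical}]
The reduction in Lemma \ref{le:reduce} changes neither $n$ nor the difference of the lengths of the endpoints. We may thus assume that $W'=W$ and $Y=V$. Put $d=\dim V$. Proposition \ref{pr:tied} shows that $-\sigma_y$ and $\sigma_z$ are linear reflections. So $\dim V_y^-=d-1$ and $\dim V_z^-=1$, and \eqref{eq:rank} gives $\ell(z)-\ell(y)=2n+d-2$.

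If $d\leq 2$, any two elements of $W$ of different lengths are comparable. Then $\Delta(y,z)$ is a join of $0$-dimensional complexes, hence shellable. So $d\geq 3$.

Finally, $V$ is the direct sum of the spans of the irreducible components of $\Phi$, and $\sigma_z$ permutes these spans. The roots of the terminal edges span $V$, so each component contains a positive root which $\sigma_z$ makes negative. Every $\sigma_z$-orbit of components therefore contributes at least $1$ to $\dim V_z^-$. An orbit with two components contributes their common rank. Since $\dim V_z^-=1$ and $d\geq 3$, there is only one component.
\end{proof}

\section{Finite and infinite groups}\label{se:applications}
In a finite group, a reflection is too short, and the negative of a reflection too long, to leave much room between them. One interval in type $H_3$ needs a separate argument, which we give first.

\begin{lemma}\label{le:three}
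An interval $[y,z]\subseteq\Br(\twist(\theta))$ of length $5$ with at most three atoms is shellable.
\begin{proof}
Every element of $[y,z]$ of rank at least $\rho(y)+2$ lies above at least two atoms. So if there are only two atoms, $\Delta(y,z)$ is the suspension of a $2$-sphere, and we are done. Let the atoms be $a_1,a_2,a_3$. For $x\in[y,z]$ with $x>a_1,a_2$, let $K_x$ be the order complex of $(a_1,x)\cap(a_2,x)$.

If $x\not>a_3$, then $K_x$ is the sphere $\Delta(a_2,x)$. If $x>a_3$, the closed stars of $a_1$ and $a_2$ in $\Delta(y,x)$ intersect in $K_x$. Their union is obtained from this sphere by deleting the vertex $a_3$, so it is acyclic. By the Mayer--Vietoris sequence, $K_x$ is acyclic, and in particular nonempty.

It follows that the minimal vertices of $K_z$ have rank $\rho(y)+2$. Thus $K_z$ is a pure $2$-dimensional acyclic subcomplex of the $2$-sphere $\Delta(a_2,z)$. The link of a vertex $x$ in $K_z$ is the join of $K_x$ and $\Delta(x,z)$. It is either a circle or an acyclic subcomplex of a circle. Hence $K_z$ is a disc.

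Now list the chains through $a_1$ according to any shelling of $\Delta(a_1,z)$. Continue with the chains through $a_2$, according to a shelling of $\Delta(a_2,z)$ that begins with $K_z$. Finish with the chains through $a_3$, according to any shelling of $\Delta(a_3,z)$. At each stage we add a cone over a $2$-sphere, and its intersection with the earlier cones is an initial segment of the chosen shelling of that sphere. The result is therefore a shelling.
\end{proof}
\end{lemma}

\begin{proposition}\label{pr:finite}
If the group $W'$ in Theorem \ref{th:critical} is finite, then it is of type $H_4$, and $5\leq n\leq 14$.
\begin{proof}
We may assume $W'=W$. Spheres of dimension at most $2$ are shellable, so $n\geq 5$.

Let $N=|\Phi^+|$. Let $M$ be the largest number of positive roots moved by an orthogonal reflection of $V$ that preserves $\Phi$. Both $\sigma_z$ and $-\sigma_y$ are such reflections. Counting inversions gives $\ell(z)\leq M$ and $\ell(y)\geq N-M$, whence
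\begin{equation}\label{eq:bound}
2n\leq 2M-N-d+2.
\end{equation}

We claim that $M$ is attained by a reflection in $W$. Suppose an orthogonal reflection $r\notin W$ preserves $\Phi$. Then $\langle W,r\rangle$ is an irreducible finite reflection group of rank $d\geq 3$, containing $W$ with index $2$. It must have two conjugacy classes of reflections, one of which generates $W$. So it is of type $B_d$ or $F_4$. In type $F_4$, each class generates a subgroup of index $6$. As $W$ is irreducible, it is therefore of type $D_d$, where $D_3=A_3$, and $r$ changes the sign of a coordinate. Thus $r$ moves $2d-2$ positive roots, whereas a reflection in $W$ moves $4d-7\geq 2d-2$ of them. This proves the claim.

Consequently, $N-M$ is the smallest number of positive roots orthogonal to a root. The values are as follows.
\[
\begin{array}{c|c|c|c|c}
W & N & \text{orthogonal subsystem} & M & 2M-N-d+2\\ \hline
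A_d & d(d+1)/2 & A_{d-2} & 2d-1 & d(5-d)/2\\
B_d & d^2 & A_1\times B_{d-2} & 4d-5 & 7d-d^2-8\\
D_d & d(d-1) & A_1\times D_{d-2} & 4d-7 & 8d-d^2-12\\
E_6 & 36 & A_5 & 21 & 2\\
E_7 & 63 & D_6 & 33 & -2\\
E_8 & 120 & E_7 & 57 & -12\\
F_4 & 24 & B_3 & 15 & 4\\
H_3 & 15 & A_1\times A_1 & 13 & 10\\
H_4 & 60 & H_3 & 45 & 28
\end{array}
\]
In the crystallographic types, the last column is at most $4$, contradicting $n\geq 5$. In type $H_4$, we get $n\leq 14$.

Suppose $W$ is of type $H_3$. Then $\theta=\id$ and $n=5$, and equality in \eqref{eq:bound} forces $\ell(y)=2$. Number the generators so that $m(s_1,s_2)=5$, $m(s_2,s_3)=3$ and $m(s_1,s_3)=2$. Then $y=s_1s_3$ and $\rho(y)=2$. An element covering $y$ has rank $3$ and involves all three generators, so it equals $e\s_i\s_j\s_k$ for a permutation $ijk$ of $123$. The permutations $132$ and $312$ give the same element, and so do $213$, $231$ and $321$. Thus $[y,z]$ has at most three atoms, and it is shellable by Lemma \ref{le:three}. This is a contradiction.
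\end{proof}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{th:main}]
It suffices to rule out critical intervals. By Theorem \ref{th:critical}, a critical interval $[y,z]$ of length $n$ satisfies $\ell(z)-\ell(y)>2n$. So $\ell$ increases by at least $3$ along one of its covers. This proves the final assertion of the theorem.

(i) A finite Coxeter group without a factor of type $H_4$ has no reflection subgroup of that type. Apply Proposition \ref{pr:finite}.

(ii) Let $W$ be of type $\widetilde{A}_{k-1}$, and let $\delta$ span the radical of the invariant form on $V$. The group $W$ fixes $\delta$. We may identify $V/\R\delta$ with the span of the vectors $e_i-e_j\in\R^k$, so that roots map to such vectors and $W$ acts by permuting coordinates. Suppose $[y,z]$ is critical, and let $Y$ and $W'$ be as in Section \ref{se:critical}.

If $\delta\notin Y$, the form is positive definite on $Y$. Then $W'$ acts faithfully on $Y$, which embeds in $V/\R\delta$. So $W'$ is a finite group of type $A$, contradicting Proposition \ref{pr:finite}.

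If $\delta\in Y$, Proposition \ref{pr:tied} shows that $y$ acts as $-1$ on $Y/\R\delta$. A permutation negates $e_i-e_j$ only if it exchanges $i$ and $j$. Hence any two roots in $Y$ have proportional or orthogonal images. Since $W'$ is irreducible, the images of its roots are all proportional. Then $W'$ lies in an infinite dihedral group, contradicting $d\geq 3$.

(iii) Every finite subgroup of $W$ is conjugate to a subgroup of a finite standard parabolic subgroup \cite[Section 4.5]{BB}. Here, such a parabolic subgroup either has rank at most $1$ or is dihedral with $m(s,t)$ odd. So every involution $x\neq e$ is a reflection, and $\ell(x)=2\rho(x)-1$ by \eqref{eq:rank}. Thus $\ell$ increases by at most $2$ along each cover.

(iv) The fixed subgroup of $\theta$ is generated by the longest elements of those subgroups $\langle s,\theta(s)\rangle$ that are finite \cite{muhlherr}. By hypothesis, these elements have even length, so $\theta$ fixes no reflection. Consequently, no reflection commutes with a $W$-conjugate of the operator $\theta$. By induction on $\rho(x)$, every $\sigma_x$ with $x\in\twist(\theta)$ is such a conjugate, and $x\s=\theta(s)xs$ for all $s\in S$. Hence $\ell=2\rho$ on $\twist(\theta)$, and $\ell$ increases by exactly $2$ along each cover.
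\end{proof}

\begin{remark}
By Theorem \ref{th:critical}, shellability for all Coxeter groups and all twists is equivalent to its special case in which $-\sigma_y$ and $\sigma_z$ are linear reflections. Such intervals do occur. For instance, in type $\widetilde{C}_2$ with $\theta=\id$, let $y$ be the longest element of a parabolic subgroup of type $B_2$, and let $z>y$ be a reflection. In this situation, every admissible functional gives the same slope to all atoms, and likewise to all coatoms, so Theorem \ref{th:sweep} does not apply. Among finite groups, all that remains is to decide the intervals of this form in type $H_4$ whose length is between $5$ and $14$.
\end{remark}

\end{document}
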